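\documentclass[twoside]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[font=small]{caption}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{\boldmath #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Greedy Rectilinear Drawings, One Axis at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \emph{greedy} drawing of a graph, one can travel from any vertex to any other along edges, getting closer to the destination at each step. Angelini et al.\ proved that a convex rectilinear representation of a biconnected plane graph has a greedy drawing if and only if two associated DAGs have \emph{good} $st$-orderings.

We give a short, self-contained proof of this theorem. A drawing is greedy exactly when its two projections on the coordinate axes are greedy, and on a line the theorem holds for every DAG, planar or not. There, necessity follows by halving an interval, and sufficiency by arranging the gaps between consecutive nodes in a list and taking powers of two as their lengths.
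\end{abstract}

\section{Introduction}\label{se:introduction}

A drawing of a graph is \emph{greedy} if, for any two distinct vertices $u$ and $v$, some neighbor of $u$ is strictly closer to $v$ than $u$ is. The notion comes from routing in wireless networks, where it lets a packet reach its destination by local decisions alone~\cite{PR05,RPSS03}. Papadimitriou and Ratajczak~\cite{PR05} conjectured that all $3$-connected planar graphs have greedy drawings. Dhandapani~\cite{D10} confirmed this for triangulations, and Leighton and Moitra~\cite{LM10} and Angelini, Frati, and Grilli~\cite{AFG10} did so in general. Da Lozzo et al.~\cite{DDF17} then showed that the drawing can be made planar, and N\"ollenburg and Prutkin~\cite{NP17} determined which trees have greedy drawings.

Angelini et al.~\cite{ABD19} brought the question to planar drawings whose edges are horizontal and vertical segments. Here the input is a \emph{rectilinear representation} $H$, which prescribes the embedding and all angles, and only the coordinates remain to be chosen. For biconnected graphs, they showed that $H$ must be \emph{convex} to have a greedy drawing. Their main theorem states that a convex $H$ has one if and only if two DAGs $D_x$ and $D_y$, which record its horizontal and vertical constraints, admit \emph{good} $st$-orderings.

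\myparagraph{Motivation and Contribution.} The condition in this theorem is simple, but the proof in~\cite{ABD19}, which is the only one we know of, takes about ten lemmas. It introduces conflicts between vertices, reduces them to minimal conflicts, and encodes these by linear inequalities. It then triangularizes the resulting system, after a geometric case analysis has shown that an auxiliary relation graph is acyclic. We contribute the following.

\begin{itemize}[label=--]
\item We show that a drawing of a convex representation is greedy if and only if it induces greedy drawings of $D_x$ and $D_y$ on the two axes (Section~\ref{se:basic}). All the plane geometry of the proof is in that section.

\item We show that the left-to-right orders of the greedy drawings of an arbitrary DAG on a line are precisely its good $st$-orderings. The theorem of Angelini et al.\ follows in full (Section~\ref{se:general}). As by-products, we recover their minimum-area construction and their description of the representations all of whose drawings are greedy.
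\end{itemize}
Section~\ref{se:background} fixes the terminology, and Section~\ref{se:conclusions} lists open problems.

\myparagraph{Methodological tools and strategy.} The proof consists of four lemmas and relies on no result of~\cite{ABD19}, but it borrows several ideas from that paper.\footnote{Statements of~\cite{ABD19} are numbered as in the arXiv version.} Treating the two coordinates separately is its Lemma~9, and the inequalities~\eqref{eq:gaps} below are its left and right inequalities. The midpoint of an interval also appears in the last step of its necessity proof. Our Lemma~\ref{le:planar} is a standard fact of orthogonal compaction~\cite{BDD00,T87}, and we prove it by the observation behind~\cite[Lemma~2]{ABD19}.

The new step is to ask for greedy paths in the DAGs themselves. Such a path never leaves the interval that is centered at its destination and ends at its origin. This one fact gives both the reduction to the axes and the necessity of the condition, so conflicts are not needed. For sufficiency, we impose the inequalities on all pairs of consecutive nodes and solve them by a single insertion rule, which replaces the relation graph and its case analysis.

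\section{Background}\label{se:background}

\myparagraph{Rectilinear Drawings and Representations.} A \emph{rectilinear drawing} is a planar drawing in which each edge is a horizontal or a vertical segment. A \emph{rectilinear representation} $H$ is the class of all rectilinear drawings of a plane graph that have the same angles as a given one. Its members are the \emph{drawings of $H$}. As in~\cite{ABD19}, we fix the rotation, so that each edge leaves each of its ends in a prescribed direction: left, right, up, or down.

Throughout, the graph is biconnected. Hence every vertex has degree at least two, and in a drawing the external cycle bounds a closed polygon $P$, whose complement is the external face. We call $H$ \emph{convex} if its internal faces are rectangles and $P$ is \emph{orthoconvex}, that is, $P$ contains every horizontal or vertical segment whose ends lie in $P$. Both conditions depend only on the directions of the edges, so they hold in all drawings of $H$ or in none. (Orthoconvexity says that the boundary of $P$ splits into two $x$-monotone chains, and also into two $y$-monotone chains.)

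\myparagraph{Directed Graphs.} A \emph{column} of $H$ is a maximal path of vertical edges, possibly a single vertex. A \emph{row} is a maximal path of horizontal edges, again possibly a single vertex. We write $c_x(u)$ and $c_y(u)$ for the column and the row of a vertex $u$. The DAG $D_x$ has the columns as nodes and the horizontal edges, directed to the right, as edges. The DAG $D_y$ has the rows as nodes and the vertical edges, directed upward, as edges.

An \emph{$st$-ordering} of a DAG $D$ is an order $v_1,\dots,v_m$ of its nodes in which all edges point forward, $v_1$ is the only source, and $v_m$ is the only sink. We denote by $D\langle i,j\rangle$ the subgraph induced by $v_i,\dots,v_j$. Neighbors, paths, and components in a DAG ignore edge directions unless we say otherwise.

\myparagraph{Greedy Drawings and Placements.} A path is \emph{distance-decreasing} if each step strictly reduces the Euclidean distance to its last vertex. By repeatedly moving to a closer neighbor, one sees that a drawing is greedy if and only if such a path leads from every vertex to every other~\cite{PR05}. A representation is \emph{greedy realizable} if it has a greedy drawing.

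A \emph{placement} of a DAG is a map $\xi$ from its nodes to $\mathbb{R}$ with $\xi(a)<\xi(b)$ for every edge $(a,b)$. It is \emph{greedy} if, for any two distinct nodes $a$ and $b$, some neighbor $a'$ of $a$ satisfies
\[
|\xi(a')-\xi(b)|<|\xi(a)-\xi(b)|.
\]
A greedy placement is injective, and it too has a distance-decreasing path from every node to every other. The $x$-coordinates of the columns in a drawing of $H$ form a placement of $D_x$, and the $y$-coordinates of the rows form a placement of $D_y$. We call these the \emph{projections} of the drawing.

\section{Basic Properties of Projections}\label{se:basic}

In this section $H$ is a convex rectilinear representation of a biconnected plane graph. We first check that the two projections can be chosen freely.

\begin{lemma}\label{le:planar}
Any placement $\xi$ of $D_x$ and any placement $\eta$ of $D_y$ are the projections of a drawing of~$H$.
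\end{lemma}
\begin{proof}
Take a drawing of $H$ and move each column $a$ horizontally to abscissa $\xi(a)$. We show that the result is a drawing of $H$; the rows can then be moved according to $\eta$ in the same way. All edges keep their directions, so only planarity has to be checked.

Consider a horizontal line, and let $a$ and $b$ be consecutive among the columns that it meets before the move, with $a$ on the left. The part of the line between them lies in $P$. So it either is an edge, or crosses a rectangular face from its left side to its right side. This edge, or the bottom side of this face, is a directed path from $a$ to $b$ in $D_x$. Hence $\xi(a)<\xi(b)$. After the move, the line therefore meets the same columns at distinct points and in the same order, and each horizontal edge on it still joins two consecutive ones. Thus no crossing or overlap arises on any horizontal line.
\end{proof}

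\begin{lemma}\label{le:projection}
A drawing of $H$ is greedy if and only if both of its projections are greedy.
\end{lemma}
\begin{proof}
Suppose that the drawing is greedy, and let $a\neq b$ be columns. Pick a vertex $v$ of $b$, and let $u$ be a vertex of $a$ closest to $v$. Some neighbor $u'$ of $u$ is closer to $v$. It is not in $a$, so the edge $(u,u')$ is horizontal and $|x(u')-x(v)|<|x(u)-x(v)|$. Thus $c_x(u')$ is a neighbor of $a$ that is closer to $b$. The same argument applies to rows.

Conversely, let both projections be greedy, and suppose that no neighbor of a vertex $u$ is closer than $u$ to a vertex $v\ne u$. If $u$ and $v$ shared a coordinate, then by injectivity they would share a column or a row, and a step along it would bring $u$ closer to $v$. So, after a translation and reflections, $u=(0,0)$ and $v=(\alpha,\beta)$ with $\alpha,\beta>0$. By our assumption, a rightward edge at $u$ has length at least $2\alpha$, and an upward edge at $u$ has length at least $2\beta$.

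\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.95,dot/.style={circle,fill,inner sep=1.3pt}]
\fill[black!10] (0,-1.1) rectangle (3,1.6);
\draw (0,0) -- (0,-0.8) -- (0.9,-0.8);
\draw[very thick] (0.9,-0.8) -- (0.9,-0.4) -- (2.3,-0.4) -- (2.3,0.7) -- (1.5,0.7) -- (1.5,1.2);
\draw[dashed] (0,0) -- (2.3,0);
\node[dot,label=left:$u$] at (0,0) {};
\node[dot,label=left:$v$] at (1.5,1.2) {};
\node[dot,label=right:$p$] at (2.3,0) {};
\node at (2.6,0.8) {$K$};
\node at (1.5,-1.5) {(a)};
\begin{scope}[shift={(6,-0.9)}]
\fill[black!10] (0,0) rectangle (3.4,2.4);
\draw (0,2.4) -- (0,0) -- (3.4,0);
\draw[dashed] (0,1) -- (1.5,1);
\node[dot,label=left:$u$] at (0,0) {};
\node[dot] at (0,2.4) {};
\node[dot] at (3.4,0) {};
\node[dot,label=right:$v$] at (1.5,1) {};
\node at (2.9,1.9) {$f$};
\node at (1.7,-0.6) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The two contradictions in Lemma~\ref{le:projection}; the dashed segments lie in $P$. (a)~There is no upward edge at $u$; the strip $0<x<2\alpha$ is shaded. (b)~There are both an upward and a rightward edge at $u$.}
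\label{fi:projection}
\end{figure}

We claim that $u$ has an upward edge. Suppose not, so that $u$ is the top of its column; see Fig.~\ref{fi:projection}a. Take a distance-decreasing path $c_x(u)=a_0,a_1,\dots,a_k=c_x(v)$ in $D_x$. The columns $a_1,\dots,a_k$ and the edges of the path between them form a connected subgraph $K$ of $H$ inside the open strip $0<x<2\alpha$. This subgraph contains $v$, which is above the $x$-axis, and an end of the first edge of the path, which is not. So $K$ meets the $x$-axis at a point $p$ of the strip. A rightward edge at $u$ would not belong to $K$ and would have $p$ in its interior, which planarity forbids. Hence $u$ has only a leftward and a downward edge. The segment $up$ lies in $P$ and starts inside the angle of $270$ degrees at $u$. This angle thus belongs to an internal face, which is impossible for a rectangle. The claim follows.

By symmetry, $u$ also has a rightward edge; see Fig.~\ref{fi:projection}b. Let $f$ be the face containing the right angle between these two edges. The segment from the point $(0,\beta)$ of the upward edge to $v$ lies in $P$ and starts into $f$, so $f$ is internal. Then $f$ is a rectangle with bottom-left corner $u$, width at least $2\alpha$, and height at least $2\beta$. It has the vertex $v$ in its interior, a contradiction.
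\end{proof}

\section{Greedy Realizable Representations}\label{se:general}

Following~\cite{ABD19}, we call an $st$-ordering $v_1,\dots,v_m$ of a DAG $D$ \emph{good} if, whenever $i<j$:
\begin{enumerate}[label=S.\arabic*]
\item\label{c:two} the graph $D\langle i,j\rangle$ has one or two components, and
\item\label{c:precede} if it has two, then one of them comes entirely before the other in the ordering.
\end{enumerate}

\begin{theorem}[{Angelini et al.~\cite[Theorem~7]{ABD19}}]\label{th:main}
Let $H$ be a convex rectilinear representation of a biconnected plane graph. Then $H$ is greedy realizable if and only if each of $D_x$ and $D_y$ has a good $st$-ordering.
\end{theorem}

By Lemmas~\ref{le:planar} and~\ref{le:projection}, $H$ is greedy realizable if and only if each of $D_x$ and $D_y$ has a greedy placement. It remains to prove that a DAG $D$ has a greedy placement if and only if it has a good $st$-ordering. We prove the two directions in Sections~\ref{sse:necessity} and~\ref{sse:sufficiency}, for arbitrary $D$. Sections~\ref{sse:area} and~\ref{sse:universal} contain by-products.

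\subsection{Necessity of the condition in Theorem~\ref{th:main}}\label{sse:necessity}

\begin{lemma}\label{le:necessity}
The left-to-right order $v_1,\dots,v_m$ of a greedy placement $\xi$ of $D$ is a good $st$-ordering.
\end{lemma}
\begin{proof}
All edges point forward. For $i<m$, the node $v_i$ has a neighbor closer to $v_m$, and hence an outgoing edge. Likewise, every node but $v_1$ has an incoming edge. So the order is an $st$-ordering.

Fix $i<j$ and cut the interval $I=[\xi(v_i),\xi(v_j)]$ at its midpoint. If a node $w$ lies in the left half, then a distance-decreasing path from $v_i$ to $w$ stays in $[\xi(v_i),\,2\xi(w)-\xi(v_i)]\subseteq I$, so it is a path of $D\langle i,j\rangle$. Thus all nodes of the left half are in the component of $v_i$. Symmetrically, all nodes of the right half are in the component of $v_j$. This gives both~\ref{c:two} and~\ref{c:precede}.
\end{proof}

\subsection{A greedy placement from a good $st$-ordering}\label{sse:sufficiency}

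\begin{lemma}\label{le:sufficiency}
Every good $st$-ordering $v_1,\dots,v_m$ of $D$ is the left-to-right order of a greedy placement.
\end{lemma}
\begin{proof}
For $i<m$, let $r(i)>i$ be the smallest index of an out-neighbor of $v_i$. For $j>1$, let $\ell(j)<j$ be the largest index of an in-neighbor of $v_j$. We use goodness only through the following fact:
\begin{equation}\label{eq:key}
\text{if } i+2\le j\le r(i), \text{ then } \ell(j)>i.
\end{equation}
Indeed, otherwise neither $v_i$ nor $v_j$ has a neighbor among $v_{i+1},\dots,v_{j-1}$, so the component of $v_{i+1}$ in $D\langle i,j\rangle$ contains neither of them. By~\ref{c:two}, both lie in the one other component, and this violates~\ref{c:precede}.

We have to choose the positive gaps $g_k=\xi(v_{k+1})-\xi(v_k)$, for $1\le k<m$. Put
\[
L_k=\{h:\ell(k+1)\le h<k\}\qquad\text{and}\qquad R_k=\{h:k<h<r(k)\}.
\]
It is enough to achieve, for every $k$,
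\begin{equation}\label{eq:gaps}
g_k>\sum_{h\in L_k}g_h\qquad\text{and}\qquad g_k>\sum_{h\in R_k}g_h.
\end{equation}
The second inequality says that $\xi(v_{r(k)})<2\xi(v_{k+1})-\xi(v_k)$, so $v_{r(k)}$ is closer than $v_k$ to every node to the right of $v_k$. Symmetrically, the first one says that $v_{\ell(k+1)}$ is closer than $v_{k+1}$ to every node to the left of~$v_{k+1}$.

Insert the indices $k=1,\dots,m-1$ one by one into an initially empty list, by the following rule.
\begin{quote}
\emph{If $L_k$ is empty, put $k$ at the front. Otherwise, put $k$ immediately after the member of $L_k$ that comes last in the list.}
\end{quote}
By construction, all members of $L_k$ precede $k$ in the list. Now fix $i$. We show, by induction on $k$, that every $k\in R_i$ precedes $i$. Applying~\eqref{eq:key} with $j=k+1$ gives $\ell(k+1)>i$. So the members of $L_k$ are members of $R_i$ smaller than $k$, and by induction they precede $i$. Since $k$ is inserted at the front or immediately after one of them, it precedes $i$ too.

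Finally, give the gaps the lengths $1,2,4,\dots,2^{m-2}$ in the order of the list. Each gap is then longer than all those before it in the list taken together, and~\eqref{eq:gaps} follows.
\end{proof}

This completes the proof of Theorem~\ref{th:main}. As an example, let $D$ have the edges $(v_1,v_2)$, $(v_1,v_3)$, $(v_2,v_4)$, and $(v_3,v_4)$. Then $L_2=\{1\}$, $R_2=\{3\}$, and the other sets are empty. The list is $3,1,2$, and the nodes are placed at $0,2,6,7$.

\subsection{Area of the drawings}\label{sse:area}

For an $n$-vertex representation, the construction above gives integer coordinates between $0$ and $2^n$. Exponential area is unavoidable in general~\cite[Theorem~9]{ABD19}. The same list also lets us evaluate the recurrence of~\cite[Theorem~8]{ABD19} for the smallest drawing.

\begin{corollary}\label{co:area}
Let $H$ be as in Theorem~\ref{th:main}, with $n$ vertices, and fix good $st$-orderings of $D_x$ and $D_y$. Among the greedy drawings on the integer grid whose columns and rows appear in these orders, one that minimizes both width and height can be computed with $O(n^2)$ arithmetic operations.
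\end{corollary}
\begin{proof}
By Lemmas~\ref{le:planar} and~\ref{le:projection}, we may treat each axis separately. The inequalities~\eqref{eq:gaps} are also necessary. Indeed, a neighbor of $v_k$ closer to $v_{k+1}$ lies strictly between $\xi(v_k)$ and $2\xi(v_{k+1})-\xi(v_k)$, so $v_{r(k)}$ does as well, and the argument for $v_{\ell(k+1)}$ is symmetric. Scan the list from the front, setting each $g_k$ to one more than the larger of the two sums in~\eqref{eq:gaps}; their terms are already known. By induction along the list, no integer solution has a smaller $g_k$. Each insertion and each sum takes $O(n)$ operations.
\end{proof}

\subsection{A special family: universal greedy representations}\label{sse:universal}

A representation is \emph{universal greedy} if all of its drawings are greedy. The criterion on which the linear-time test of~\cite[Theorem~5]{ABD19} rests follows from Section~\ref{se:basic} alone.

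\begin{corollary}\label{co:universal}
Let $H$ be as in Theorem~\ref{th:main}. Then $H$ is universal greedy if and only if each of $D_x$ and $D_y$ has a directed Hamiltonian path.
\end{corollary}
\begin{proof}
By Lemmas~\ref{le:planar} and~\ref{le:projection}, $H$ is universal greedy if and only if all placements of both DAGs are greedy. If a DAG has a directed Hamiltonian path, then every placement orders the nodes along it, and walking along it is distance-decreasing. Otherwise, a topological order has two consecutive nodes that are not adjacent. Placing the nodes in this order, with these two at the same point, gives a placement that is not injective and hence not greedy.
\end{proof}

\section{Conclusions and Open Problems}\label{se:conclusions}

We derived the characterization of Angelini et al.\ from a statement about DAGs on a line, in which planarity plays no part. Two algorithmic questions are not settled here.
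\begin{enumerate}
\item Can the existence of a good $st$-ordering of $D_x$ be decided in polynomial time? This is asked in~\cite{ABD19}, where the series-parallel case is solved. Our proof offers a reformulation. As Lemma~\ref{le:sufficiency} uses only~\eqref{eq:key}, Lemma~\ref{le:necessity} shows that~\eqref{eq:key} is equivalent to goodness. In words, an $st$-ordering is good if and only if any two non-consecutive nodes have a node between them that is adjacent to at least one of the two.

\item Corollary~\ref{co:area} minimizes the area for given orderings. How hard is it to minimize it over all good $st$-orderings?
\end{enumerate}

\end{document}
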